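\documentclass[10pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,titlesec}
\usepackage[nottoc,numbib]{tocbibind}
\usepackage[colorlinks,unicode]{hyperref}

\newcommand{\bb}{\medbreak}
\newcommand{\nt}{\noindent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uH}{\underline{H}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ff}[1]{\langle #1\rangle}
\newcommand{\define}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

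\titleformat{\section}{\centering\normalfont\fontsize{10}{15}\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{1em}{}
\titlespacing{\subsection}{0pt}{5pt}{10pt}

\title{Isomorphisms between braided and rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bazlov and Jones-Healey showed that the negative braided Cherednik algebra of the mystic reflection group $\mu(G(m,p,n))$ is isomorphic to the rational Cherednik algebra of $G(m,p,n)$ when $\frac mp$ is even. We remove the parity condition over $\Cc$, and decide the question over every field containing a primitive $m$th root of unity: the algebras are isomorphic unless $\frac mp$ is odd, $n\equiv 2\pmod 4$ and $-1$ is not a square, in which case they are not even Morita equivalent. The same holds for the restricted algebras. This settles both conjectures of Bazlov and Jones-Healey. We then treat all braided Cherednik algebras over $\Cc$, and prove that $S_\bq(V)\otimes\Cc W\otimes S_\bq(V^*)$ is isomorphic to a rational Cherednik algebra if and only if the invariant ring $S_\bq(V)^W$ is commutative.
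\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is whether the braided Cherednik algebras of Bazlov and Berenstein \cite{BB09} differ, as algebras, from the rational Cherednik algebras of Etingof and Ginzburg \cite{EG}. A braided Cherednik algebra has a triangular decomposition $S_\bq(V)\otimes\Cc W\otimes S_\bq(V^*)$ whose outer factors are skew polynomial rings. The basic examples are the negative braided Cherednik algebras $\uH(W)$, where the variables anticommute and $W=\mu(G)$ is the mystic partner of a complex reflection group $G=G(m,p,n)$ with $m$ even.\bb

\nt Bazlov, Berenstein, Jones-Healey and McGaw \cite{BBJM} identified $\uH(W)$ with a cocycle twist of the rational Cherednik algebra $H(G)$. The twist uses the action of the group $T$ of diagonal sign matrices. If $\frac mp$ is even then $T\subseteq G$, and Bazlov and Jones-Healey \cite[Theorem 4.2]{BJ} deduced from a theorem of Kulish and Mudrov \cite{KM} that $\uH(W)\cong H(G)$. For odd $\frac mp$ they obtained an embedding into the Cherednik algebra of a larger group, and left the isomorphism question over $\Cc$ open. They also found, with the help of a computer, a pair of restricted algebras of rank $2$ which are not isomorphic over $\Q$. They conjectured that the restricted algebras are never isomorphic over the $m$th cyclotomic field when $\frac mp$ is odd \cite[Conjecture 6.4]{BJ}.\bb

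\nt Our first main result, Theorem~\ref{thm:neg}, answers these questions for all values of the parameters and over every field $k$ containing a primitive $m$th root of unity:
$$
\uH(W)\cong H(G)\quad\Longleftrightarrow\quad \tfrac mp\text{ is even, or }n\not\equiv2\ (\mathrm{mod}\ 4),\text{ or }\sqrt{-1}\in k.
$$
The same criterion applies to the restricted algebras and to the group algebras. Thus there is always an isomorphism over $\Cc$, and the conjecture is true precisely when $m\equiv n\equiv2\pmod4$. On the way we prove the other conjecture of \cite{BJ}, which concerns characters (Proposition~\ref{prop:chars}).\bb

\nt Our second main result, Theorem~\ref{thm:all}, explains the isomorphism over $\Cc$. For an arbitrary matrix $\bq$ and an arbitrary finite group $W$,
$$
S_\bq(V)\otimes\Cc W\otimes S_\bq(V^*)\text{ is a rational Cherednik algebra}\quad\Longleftrightarrow\quad S_\bq(V)^W\text{ is commutative.}
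$$
The left-hand side may be read either up to isomorphism or up to Morita equivalence, and no compatibility with gradings or filtrations is assumed. The proof does not use the classification in \cite{BB09}, so the minimality hypothesis on $W$ made there is not needed.\bb

\nt Both results start from the observation, in Section~\ref{sec:twists}, that the Kulish--Mudrov formula can still be used when only part of a grading is inner. In cohomological terms this is an instance of Shapiro's lemma. The closest precedent for odd $\frac mp$ is the isomorphism of complex group algebras $\Cc\mu(G)\cong\Cc G$ found in \cite{BB14}. For the non-isomorphism statements we use Grothendieck groups, in the spirit of \cite{BEG}, and division rings of fractions, in the spirit of \cite{AD}.

\section{Twists of graded algebras}\label{sec:twists}

\subsection{Cocycles on an abelian group.}
Let $k$ be a field and $\Lambda$ an abelian group. A \define{cocycle} is a function $\F\colon\Lambda\times\Lambda\to k^\times$ such that $\F(0,\alpha)=\F(\alpha,0)=1$ and
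$$
\F(\alpha,\beta)\F(\alpha+\beta,\gamma)=\F(\alpha,\beta+\gamma)\F(\beta,\gamma).
$$
The \define{twist} $A_\F$ of a $\Lambda$-graded algebra $A$ is the space $A$ with product $a\star b=\F(\alpha,\beta)ab$ for $a\in A_\alpha$, $b\in A_\beta$. If $\F'(\alpha,\beta)=\F(\alpha,\beta)\varphi(\alpha)\varphi(\beta)\varphi(\alpha+\beta)^{-1}$ is a cohomologous cocycle, then $a\mapsto\varphi(\alpha)^{-1}a$ is an isomorphism $A_\F\to A_{\F'}$.

\begin{lemma}\label{lem:periodic}
If the restriction of $\F$ to a subgroup $\Lambda_0$ is a coboundary, then $\F$ is cohomologous to a cocycle $\tau$ with $\tau(\alpha,\beta+\nu)=\tau(\alpha,\beta)$ for all $\alpha,\beta\in\Lambda$ and $\nu\in\Lambda_0$.
\end{lemma}
\begin{proof}
Rescale the homogeneous basis $\{b_\alpha\}$ of $(k\Lambda)_\F$ so that $b_\nu b_{\nu'}=b_{\nu+\nu'}$ for $\nu,\nu'\in\Lambda_0$. Choose coset representatives $\rho$ of $\Lambda_0$, including $0$, and rescale the remaining basis elements so that $b_{\rho+\nu}=b_\rho b_\nu$. Then $b_\alpha b_\nu=b_{\alpha+\nu}$ for all $\alpha\in\Lambda$, $\nu\in\Lambda_0$. Define $\tau$ by $b_\alpha b_\beta=\tau(\alpha,\beta)b_{\alpha+\beta}$, and multiply this equation on the right by $b_\nu$.
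\end{proof}

\subsection{Gradings which are partly inner.}
\begin{definition}
Let $\Lambda_0\subseteq\Lambda$ have finite index. The grading of $A$ is \define{inner modulo $\Lambda_0$} if there are orthogonal idempotents $e_\beta\in A_0$, $\beta\in\Lambda/\Lambda_0$, with sum $1$, such that $ae_\beta=e_{\alpha+\beta}a$ for all $a\in A_\alpha$.
\end{definition}

\nt For a function $f\colon\Lambda/\Lambda_0\to k^\times$ we write $\ff f$ for the unit $\sum_\beta f(\beta)e_\beta$. Then
\begin{equation}\label{eq:shift}
\ff f\,a=a\,\ff{f(\alpha+\,\cdot\,)}\qquad\text{for }a\in A_\alpha.
\end{equation}
This situation arises whenever $\Lambda/\Lambda_0$ is the character group of a finite abelian group $D\subset A_0^\times$, with $kD$ split semisimple, and $dad^{-1}=\alpha(d)a$ for $d\in D$, $a\in A_\alpha$. The $e_\beta$ are then the primitive idempotents of $kD$.

\begin{proposition}\label{prop:shapiro}
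Suppose that the grading of $A$ is inner modulo $\Lambda_0$, and that two cocycles $\F,\F'$ have cohomologous restrictions to $\Lambda_0$. Then there is an algebra isomorphism $A_\F\to A_{\F'}$ which acts on each subspace $A_\alpha e_\beta$ by a non-zero scalar.
\end{proposition}
\begin{proof}
The grading of $A_{\F'}$ is inner modulo $\Lambda_0$ via the same idempotents, and $A_\F=(A_{\F'})_{\F/\F'}$. So we may assume $\F'=1$. By Lemma~\ref{lem:periodic} we may also assume that $\F(\alpha,\,\cdot\,)$ is a function on $\Lambda/\Lambda_0$. Put
\begin{equation}\label{eq:eta}
\eta(a)=a\,\ff{\F(\alpha,\,\cdot\,)}\qquad\text{for }a\in A_\alpha.
\end{equation}
This map is the scalar $\F(\alpha,\beta)$ on $A_\alpha e_\beta$, so it is bijective. For $b\in A_\beta$, equation \eqref{eq:shift} and the cocycle identity give
$$
\eta(a)\eta(b)=ab\,\ff{\F(\alpha,\beta+\,\cdot\,)\F(\beta,\,\cdot\,)}=\F(\alpha,\beta)\,ab\,\ff{\F(\alpha+\beta,\,\cdot\,)}=\eta(a\star b).\qedhere
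$$
\end{proof}

\nt When $\Lambda_0=0$, formula \eqref{eq:eta} is the isomorphism of Kulish and Mudrov \cite[Theorem 2.1]{KM} used in \cite{BJ}.

\section{Twisting group algebras and characters}\label{sec:groups}

In this section and the next, $m$ is even, $p\mid m$, $n\ge2$, and $k$ is any field containing a primitive $m$th root of unity. In particular $\operatorname{char}k\ne2$. We write $C_r$ for the group of $r$th roots of unity in $k$.

\subsection{The groups and the cocycle.}
Let $V$ have basis $x_1,\dots,x_n$, with dual basis $y_1,\dots,y_n$ of $V^*$. Let $\widetilde G=G(m,1,n)$ be the group of monomial matrices with non-zero entries in $C_m$. Its subgroup $G=G(m,p,n)$ is defined by requiring the product of these entries to lie in $C_{m/p}$. Its subgroup $W=\mu(G)$ is defined by requiring the determinant to lie in $C_{m/p}$. Both are extensions of $\mathbb S_n$ by the same diagonal group $D=T(m,p,n)$.\bb

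\nt Following \cite{BJ}, let $t_i^{(\epsilon)}$ multiply $x_i$ by $\epsilon$, and let $s_{ij}^{(\epsilon)}$ send $x_i\mapsto\epsilon^{-1}x_j$, $x_j\mapsto\epsilon x_i$; the other basis vectors are fixed. Put
$$
t_i=t_i^{(-1)},\qquad s_l=s_{l,l+1}^{(1)},\qquad\sigma_{ij}^{(\epsilon)}=s_{ij}^{(\epsilon)}t_j,\qquad u_i=t_1\cdots t_{i-1}.
$$
Then $G$ is generated by $D$ and the $s_l$, and $W$ is generated by $D$ and the $s_lt_l$.\bb

\nt The character group of $T=\langle t_1,\dots,t_n\rangle$ is $\Lambda=(\Z/2)^n$, with standard basis $\omega_1,\dots,\omega_n$. Conjugation by $T$ gives a $\Lambda$-grading of $k\widetilde G$ which is inner modulo $0$, and $kG$ is a graded subalgebra. The cocycle of \cite{BBJM} is
\begin{equation}\label{eq:F}
\F(\alpha,\beta)=(-1)^{\sum_{i>j}\alpha_i\beta_j},\qquad\text{so that}\quad\ff{\F(\omega_i,\,\cdot\,)}=u_i.
\end{equation}
Let $\eta\colon(k\widetilde G)_\F\to k\widetilde G$ be the isomorphism \eqref{eq:eta}.\bb

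\nt For $w\in\widetilde G$, with underlying permutation also written $w$, set
$$
J(w)=w\,\ff{\iota_w},\qquad\iota_w(\beta)=\prod_{i<j,\ w(i)>w(j)}(-1)^{\beta_i\beta_j}.
$$
Here $\iota_w(\beta)$ is the sign of the reordering which $w$ performs on the support of $\beta$, so $\iota_{ww'}(\beta)=\iota_w(w'\beta)\iota_{w'}(\beta)$. Hence $J$ is an algebra endomorphism of $k\widetilde G$. It fixes the diagonal matrices, so $J^2=\mathrm{id}$. This is the map $J_1$ of \cite{BB14}.

\begin{lemma}\label{lem:group}
$J(kW)=\eta(kG)$.
\end{lemma}
\begin{proof}
Both $J$ and $\eta$ fix $D$. The homogeneous components of $s_l$ are $\frac12s_l(1+t_lt_{l+1})$, of degree $0$, and $\frac12s_l(1-t_lt_{l+1})$, of degree $\omega_l+\omega_{l+1}$. Since $u_lu_{l+1}=t_l$, we get
$$
\eta(s_l)=s_l\,\ff{\beta\mapsto(-1)^{\beta_l(\beta_l+\beta_{l+1})}}=J(s_lt_l).
$$
So the subalgebra $\eta(kG)$ contains generators of $J(kW)$. The two have the same dimension.
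\end{proof}

\subsection{Characters.}
Let $k=\Cc$. For $z\in\Cc^\times$, the automorphism $J_z$ of \cite{BB14} is given by
$$
J_z(w)=w\prod_{i<j,\ w(i)>w(j)}\tfrac14\big((z+z^{-1})(1-t_it_j)+(z-z^{-1}+2)t_i+(z^{-1}-z+2)t_j\big).
$$
The case $z=-\sqrt{-1}$ of the next statement is \cite[Conjecture 3.5]{BJ}.

\begin{proposition}\label{prop:chars}
If $\frac mp$ is even, then $\chi\circ J_z=\chi\circ J_1$ for every character $\chi$ of $G$ and every $z\in\Cc^\times$.
\end{proposition}
\begin{proof}
As a function of $\beta$, the factor indexed by $(i,j)$ takes the values $1,z,z^{-1},-1$ at $(\beta_i,\beta_j)=(0,0),(0,1),(1,0),(1,1)$ respectively. Let $N(\beta)$ be the number of pairs $i<j$ with $(\beta_i,\beta_j)=(0,1)$. Only the inversions of $w$ contribute to $N(\beta)-N(w\beta)$, so the product equals $\iota_w(\beta)z^{N(\beta)-N(w\beta)}$. Therefore $J_z(w)=\ff{z^N}^{-1}J_1(w)\ff{z^N}$. For even $\frac mp$ the unit $\ff{z^N}\in\Cc T$ lies in $\Cc G$, so conjugation by it preserves characters.
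\end{proof}

\section{Negative braided Cherednik algebras}\label{sec:neg}

\subsection{Definitions and the isomorphism theorem.}
Fix $t\in k$ and a family $c$ of scalars $c_\zeta\in k$, $\zeta\in C_{m/p}$. For $r=0,1$ write
$$
P_{ij}^{(r)}=\sum_{\epsilon\in C_m}\epsilon^rs_{ij}^{(\epsilon)},\qquad\underline P_{ij}^{(r)}=\sum_{\epsilon\in C_m}\epsilon^r\sigma_{ij}^{(\epsilon)}.
$$

\begin{definition}[see \cite{BJ}, Definition 4.1]
The \define{rational Cherednik algebra} $H_{t,c}(G)$ is generated by $S(V)\rtimes G$ and $S(V^*)\rtimes G$, which share the subalgebra $kG$, subject to
$$
y_ix_j-x_jy_i=c_1P_{ij}^{(1)}\quad(i\ne j),\qquad y_ix_i-x_iy_i=t-c_1\sum_{j\ne i}P_{ij}^{(0)}-\sum_{\zeta\ne1}c_\zeta t_i^{(\zeta)}.
$$
Let $S_{-1}(V)$ and $S_{-1}(V^*)$ be the skew polynomial rings in pairwise anticommuting variables $\ux_i$ and $\uy_i$ respectively. The \define{negative braided Cherednik algebra} $\uH_{t,c}(W)$ is generated in the same way by $S_{-1}(V)\rtimes W$ and $S_{-1}(V^*)\rtimes W$, subject to
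$$
\uy_i\ux_j+\ux_j\uy_i=c_1\underline P_{ij}^{(1)}\quad(i\ne j),\qquad\uy_i\ux_i-\ux_i\uy_i=t+c_1\sum_{j\ne i}\underline P_{ij}^{(0)}+\sum_{\zeta\ne1}c_\zeta t_i^{(\zeta)}.
$$
The \define{restricted} algebras $\overline H_c(G)$ and $\overline{\uH}_c(W)$ are the quotients of these algebras at $t=0$ by the ideals generated by the non-constant homogeneous invariants in the two (skew) polynomial subalgebras.
\end{definition}

\nt All four algebras are $\Z$-graded, with $V$, the group and $V^*$ in degrees $1$, $0$ and $-1$.\bb

\nt Two facts about $H_{t,c}(G)$ will be used. First, it has the PBW decomposition $S(V)\otimes kG\otimes S(V^*)$. Second, $S(V)^G$ and $S(V^*)^G$ are central if $t=0$. For $k=\Cc$ see \cite{EG,Go}. The general case follows by base change. Indeed, over $\Z[e^{2\pi\sqrt{-1}/m}][t,c]$ the PBW monomials span, and they are independent because this ring embeds in $\Cc$. Also, over any $k$ the ring $S(V)^G$ is generated by $(x_1\cdots x_n)^{m/p}$ and the elementary symmetric polynomials in the $x_i^m$, which have integer coefficients.

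\begin{theorem}\label{thm:neg}
Call $(m,p,n,k)$ \define{exceptional} if $\frac mp$ is odd, $n\equiv2\pmod4$ and $-1$ is not a square in $k$.
\begin{itemize}
\item[1.] If $(m,p,n,k)$ is not exceptional, then for all $t,c$ there is an isomorphism of $\Z$-graded $k$-algebras
$$\uH_{t,-c}(W)\xrightarrow{\sim}H_{t,c}(G).$$
It maps $kW$, $S_{-1}(V)\rtimes W$ and $S_{-1}(V^*)\rtimes W$ onto $kG$, $S(V)\rtimes G$ and $S(V^*)\rtimes G$ respectively. For $t=0$ it induces an isomorphism $\overline{\uH}_{-c}(W)\cong\overline H_c(G)$.
\item[2.] If $(m,p,n,k)$ is exceptional, then none of $kW$, $\uH_{t,c}(W)$, $\overline{\uH}_c(W)$ is Morita equivalent to any of $kG$, $H_{t',c'}(G)$, $\overline H_{c'}(G)$, whatever the parameters.
\end{itemize}
\end{theorem}

\nt The $m$th cyclotomic field contains $\sqrt{-1}$ exactly when $4\mid m$, so the theorem decides \cite[Conjecture 6.4]{BJ}.

\begin{cor}
Let $\frac mp$ be odd and let $k$ be the $m$th cyclotomic field. If $m\equiv n\equiv2\pmod4$, then $\overline{\uH}_{-c}(W)\not\cong\overline H_c(G)$ for every $c$. Otherwise these algebras are isomorphic for every $c$.
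\end{cor}

\nt Part 1 also matches the modules induced from the triangular subalgebras. So in all non-exceptional cases standard modules correspond to standard modules, as was shown for types $B$ and $D$ in \cite[Proposition 4.6]{BJ}, and the two categories $\mathcal O$ are identified. The proof of the theorem takes up the rest of this section.

\subsection{The twist over an arbitrary field.}
Write $H=H_{t,c}(G)$. By the PBW property $H$ is a subalgebra of $\widetilde H=H_{t,c}(\widetilde G)$, where $c$ is extended by zero to $C_m$. Conjugation by $T$ grades both algebras by $\Lambda$, with $x_i$ and $y_i$ in degree $\omega_i$. Over $\Cc$, the next statement is \cite[Theorem 5.2]{BBJM}, and the embedding in its proof is that of \cite[Theorem 4.2]{BJ}. We include a verification which works over $k$.

\begin{proposition}\label{prop:twist}
There is an isomorphism $\phi\colon\uH_{t,-c}(W)\to H_\F$ which maps $kW$ onto $(kG)_\F$ and sends each ordered monomial in the $\ux_i$, or in the $\uy_i$, to the same monomial in the $x_i$, or in the $y_i$. For $t=0$ it induces $\overline{\uH}_{-c}(W)\cong\overline H_c(G)_\F$.
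\end{proposition}
\begin{proof}
Let $\eta\colon\widetilde H_\F\to\widetilde H$ be the isomorphism \eqref{eq:eta}, and put $X_i=\eta(x_i)=x_iu_i$, $Y_i=\eta(y_i)=y_iu_i$. We check that $X_i$, $Y_i$ and $J(w)$ satisfy the relations of $\uH_{t,-c}(W)$. Clearly the $X_i$ pairwise anticommute, and so do the $Y_i$.\bb

\nt By \eqref{eq:shift}, conjugation by $\ff{\iota_{s_l}}$ sends $x_l\mapsto x_lt_{l+1}$ and $x_{l+1}\mapsto x_{l+1}t_l$, and fixes the other $x_i$. Hence conjugation by $J(s_l)$ exchanges $X_l$ with $X_{l+1}$ and fixes the other $X_i$. The same holds for the $Y_i$, and diagonal matrices commute with the $u_i$. So for all $w\in\widetilde G$, conjugation by $J(w)$ acts on the $X_i$ and $Y_i$ as $w$ acts on the $x_i$ and $y_i$.\bb

\nt We have $J(\underline P_{12}^{(r)})=P_{12}^{(r)}\ff{\beta\mapsto(-1)^{\beta_2+\beta_1\beta_2}}$. Since $P_{12}^{(r)}t_1t_2=(-1)^rP_{12}^{(r)}$, only those $\beta$ with $\beta_1+\beta_2=r$ contribute. It follows that
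$$
J(\underline P_{12}^{(0)})=P_{12}^{(0)},\qquad J(\underline P_{12}^{(1)})=-P_{12}^{(1)}t_1.
$$
The second identity gives $Y_1X_2+X_2Y_1=(y_1x_2-x_2y_1)t_1=-c_1J(\underline P_{12}^{(1)})$. Conjugating by $J(w)$, $w\in\mathbb S_n$, gives this relation for all $i\ne j$. As $P_{12}^{(0)}$ commutes with $T$, the same conjugation gives $J(\underline P_{ij}^{(0)})=P_{ij}^{(0)}$. The remaining relation now follows from $Y_iX_i-X_iY_i=y_ix_i-x_iy_i$.\bb

\nt Compose the resulting homomorphism with $\eta^{-1}$. By Lemma~\ref{lem:group} we obtain $\phi\colon\uH_{t,-c}(W)\to H_\F$ mapping $kW$ bijectively onto $(kG)_\F$. It preserves ordered monomials by \eqref{eq:F}. The relations show that $S_{-1}(V)\otimes kW\otimes S_{-1}(V^*)$ surjects onto $\uH_{t,-c}(W)$, and $H_\F$ inherits the PBW decomposition of $H$. So $\phi$ is bijective.\bb

\nt Finally, in a $D$-invariant monomial all the exponents $a_i$ have the same parity. On such a monomial, the action of $s_lt_l$ in $S_{-1}(V)$ differs from that of $s_l$ in $S(V)$ by the sign $(-1)^{a_l+a_la_{l+1}}=1$. Thus $\phi(S_{-1}(V)^W)=S(V)^G$, and likewise for $V^*$. These spaces are $\Lambda$-graded because $T$ normalises $G$. A graded subspace generates the same ideal in $H$ and in $H_\F$, which proves the last claim.
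\end{proof}

\subsection{Removing the twist.}
The grading of $H$ is inner modulo the annihilator $\Lambda_0\subseteq\Lambda$ of $T\cap G$. If $\frac mp$ is even, then $\Lambda_0=0$. If $\frac mp$ is odd, then $T\cap G$ consists of the sign matrices of determinant $1$, and $\Lambda_0=\{0,\one\}$ where $\one=(1,\dots,1)$. A cocycle on $\{0,\one\}$ is determined by its value at $(\one,\one)$, and is a coboundary if this value is a square. For our cocycle,
$$
\F(\one,\one)=(-1)^{n(n-1)/2}.
$$

\begin{proof}[Proof of Theorem~\ref{thm:neg}(1)]
If $\frac mp$ is even, or $n\equiv0,1\pmod4$, or $-1$ is a square in $k$, then $\F$ restricts to a coboundary on $\Lambda_0$. Proposition~\ref{prop:shapiro} gives $H_\F\cong H$.\bb

\nt There remains the case where $\frac mp$ is odd and $n\equiv3\pmod4$. Put $|\alpha|=\sum_i\alpha_i$ and $\F'(\alpha,\beta)=(-1)^{|\alpha||\beta|}$. Then $\F'(\one,\one)=-1=\F(\one,\one)$, so $H_\F\cong H_{\F'}$ by Proposition~\ref{prop:shapiro}. Conjugation by $t_1\cdots t_n=-\mathrm{id}$ shows that a non-zero element of $\Lambda$-degree $\alpha$ and $\Z$-degree $d$ has $|\alpha|\equiv d\pmod2$. Since $\binom{d+d'}2=\binom d2+\binom{d'}2+dd'$, multiplication by $(-1)^{\binom d2}$ in degree $d$ is an isomorphism $H_{\F'}\to H$.\bb

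\nt In each case the map $H_\F\to H$ preserves every subspace which is graded by both $\Lambda$ and $\Z$ and is stable under right multiplication by $T\cap G$. This covers $kG$, the two semidirect products, and the kernel of $H_{0,c}(G)\to\overline H_c(G)$. Composing with $\phi$ finishes the proof.
\end{proof}

\begin{remark}
The isomorphism is explicit. Let $\frac mp$ be odd and let $\kappa\in k$ satisfy $\kappa^2=(-1)^{n(n-1)/2}$. Using the coset representatives with $\beta_1=0$ in Lemma~\ref{lem:periodic}, one obtains
$$
\ux_1\mapsto\kappa\,x_1\prod_{j\text{ even}}t_1t_j,\qquad\ux_i\mapsto x_i\prod_{1<j<i}t_1t_j\quad(i>1),
$$
with the same formulas for the $\uy_i$. Unlike the $u_i$, these products of sign matrices always lie in $G$.
\end{remark}

\subsection{The exceptional case.}
For a Noetherian ring $A$, let $\ell(A)$ be the rank of the Grothendieck group of finitely generated $A$-modules. This is a Morita invariant, and for a finite-dimensional algebra it is the number of simple modules. Theorem~\ref{thm:neg}(2) is immediate from the next two lemmas.

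\begin{lemma}
For all parameters, $\ell(H_{t,c}(G))=\ell(\overline H_c(G))=\ell(kG)$ and $\ell(\uH_{t,c}(W))=\ell(\overline{\uH}_c(W))=\ell(kW)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be $G$ or $W$, and let $A$ be the corresponding unrestricted algebra. Filter $A$ with $k\Gamma$ in degree $0$ and $V\oplus V^*$ in degree $1$. Then $\gr A=R\rtimes\Gamma$ for a skew polynomial ring $R$. This ring is Noetherian and free over $k\Gamma$. The module $k\Gamma$ has finite projective dimension over it on either side, as one sees by inducing the Koszul resolution of $k$ from $R$. Under these hypotheses Quillen's theorem \cite[\S6, Theorem 7]{Qu} states that induction identifies the Grothendieck groups of finitely generated modules over $k\Gamma$ and over $A$.\bb

\nt For the restricted algebras we use the argument of Holmes and Nakano \cite{HN}. By centrality of the invariants and Proposition~\ref{prop:twist}, each of them is a finite-dimensional graded algebra $\overline A=A^+\otimes k\Gamma\otimes A^-$, where $A^\pm$ are the coinvariant algebras. Let $E$ be a simple $k\Gamma$-module. The module induced from $E$ along $A^-\rtimes\Gamma\subset\overline A$ is generated by its lowest component $E$. So it has a unique graded-simple quotient, whose lowest component is again $E$. Every graded-simple module arises in this way up to shift, by taking a simple submodule $E$ of its lowest component. Lastly, for a finite-dimensional $\Z$-graded algebra, graded-simple modules up to shift are in bijection with simple modules \cite{GG}.
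\end{proof}

\begin{lemma}
In the exceptional case, $\ell(kW)<\ell(kG)$.
\end{lemma}
\begin{proof}
Put $K=k(\sqrt{-1})$. The cocycle $\F'(\alpha,\beta)=(-1)^{\alpha_n\beta_n}$ agrees with $\F$ on $\Lambda_0$. By Propositions \ref{prop:shapiro} and \ref{prop:twist},
$$
kW\cong(kG)_{\F'}\cong(kG)^+\oplus\sqrt{-1}\,(kG)^-\subset KG,
$$
where $(kG)^\pm$ are the eigenspaces of the automorphism $\theta$ given by conjugation by $t_n$. Thus $kW$ is the $k$-form of $KG$ whose Galois involution is the usual one composed with $\theta$. Its simple modules correspond to the orbits of this involution on the simple $KG$-modules.\bb

\nt The field $k$ is a splitting field for $G$. Indeed, the $m$th cyclotomic field is one by \cite{Be}, and residue fields of a splitting number field are splitting fields \cite[Theorem 83.7]{CR}. So the usual Galois involution fixes every simple $KG$-module, and $\ell(kW)$ is the number of $\theta$-orbits of simple $kG$-modules. It remains to find a simple module which $\theta$ moves.\bb

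\nt Write $n=2r$, and define a character of $D$ by $\nu(\mathrm{diag}(\epsilon_1,\dots,\epsilon_n))=(\epsilon_{r+1}\cdots\epsilon_n)^{m/2}$. Since $p$ is even, $(\epsilon_1\cdots\epsilon_n)^{m/2}=1$ on $D$. Hence the stabiliser $\Sigma\subseteq\mathbb S_n$ of $\nu$ contains $w=\prod_{i=1}^r(i,\,i+r)$. Extend $\nu$ trivially over $\Sigma$, and induce from $D\rtimes\Sigma$ to obtain a $kG$-module $L$. It is simple, because its $D$-eigenspaces are lines which $G$ permutes transitively.\bb

\nt On the $\nu$-eigenline, $w$ acts by $1$, whereas $\theta(w)=wt_rt_n$ acts by $(-1)^{m/2}$. As $\sqrt{-1}\notin k$, the integer $\frac m2$ is odd, so this scalar is $-1$. Since $\theta$ fixes $D$ pointwise, $L$ is not isomorphic to its pullback along $\theta$.
\end{proof}

\section{Arbitrary braided Cherednik algebras}\label{sec:all}

\subsection{The criterion.}
From now on $k=\Cc$, and the letters $G$, $W$, $D$, $\Lambda$ are released from their previous meanings. Let $\bq=(q_{ij})$ satisfy $q_{ii}=q_{ij}q_{ji}=1$. The algebras $S_\bq(V)$ and $S_\bq(V^*)$ are defined by the relations $x_ix_j=q_{ij}x_jx_i$ and $y_iy_j=q_{ij}y_jy_i$.

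\begin{definition}[\cite{BB09}, Introduction]
Let $W\subset\GL(V)$ be a finite group which acts by automorphisms on $S_\bq(V)$ and $S_\bq(V^*)$. A \define{braided Cherednik algebra} is an algebra with a triangular decomposition $\uH=S_\bq(V)\otimes\Cc W\otimes S_\bq(V^*)$ in which $wvw^{-1}=w(v)$ for $w\in W$, $v\in V\oplus V^*$, and $y_jx_i-q_{ij}x_iy_j\in\Cc W$ for all $i,j$.
\end{definition}

\nt If all $q_{ij}$ are $1$, we call $\uH$ a \define{rational Cherednik algebra}. Its cross relations then have the familiar form
$$
[y,x]=t(y,x)+\sum_sc_s\,y(x-s(x))\,s,
$$
where $s$ runs over the complex reflections in $W$, $c$ is a class function and $t$ is an invariant pairing. We recall the reason, following \cite[Theorem 1.3]{EG}. Write $[y,x]=\sum_g\kappa_g(y,x)g$. The Jacobi identity gives $\kappa_g(y,x)(g-1)x'=\kappa_g(y,x')(g-1)x$, and a similar identity in $V^*$. So if $g\ne1$ and $\kappa_g\ne0$, then $g$ is a reflection and $\kappa_g$ vanishes on the $g$-fixed hyperplanes of $V$ and $V^*$. This determines $\kappa_g$ up to a scalar. Conjugating by $W$ gives the invariance of $t$ and $c$.

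\begin{theorem}\label{thm:all}
For a braided Cherednik algebra $\uH=S_\bq(V)\otimes\Cc W\otimes S_\bq(V^*)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\uH$ is isomorphic, as a $\Cc$-algebra, to a rational Cherednik algebra;
\item[(b)] $\uH$ is Morita equivalent, as a $\Cc$-algebra, to a rational Cherednik algebra;
\item[(c)] $S_\bq(V)^W$ is commutative.
\end{itemize}
If they hold, then the algebra in (a) can be taken to be that of a finite group $G\subset\GL(V)$, in such a way that $\Cc W$, $S_\bq(V)\rtimes W$, $S_\bq(V^*)\rtimes W$ correspond to $\Cc G$, $S(V)\rtimes G$, $S(V^*)\rtimes G$. Moreover $S(V)^G\cong S_\bq(V)^W$.
\end{theorem}

\nt In particular, this $G$ is a complex reflection group exactly when $S_\bq(V)^W$ is a polynomial ring. The implication (a)$\Rightarrow$(b) is trivial. We prove (c)$\Rightarrow$(a) in Sections \ref{sec:blocks} and \ref{sec:construct}, and (b)$\Rightarrow$(c) in Section~\ref{sec:converse}.

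\subsection{Blocks and invariants.}\label{sec:blocks}
Put $x_i$ and $x_j$ in the same \define{block} if $q_{il}=q_{jl}$ for all $l$. Let $V_1,\dots,V_s$ be the spans of the blocks, and write $q_{ab}$ for the common value of $q_{ij}$ when $x_i\in V_a$, $x_j\in V_b$. Note that $q_{aa}=1$.\bb

\nt The group $W$ permutes the $V_a$, and $q_{w(a)w(b)}=q_{ab}$ (compare \cite{KKZ}). To see this, suppose that $0\ne v\in V$ satisfies $vV=Vv$ in $S_\bq(V)$, and write $vx_l=v'v$. Comparing lexicographically highest and lowest terms shows that $v'$ is a multiple of $x_l$. So $q_{il}$ is the same for all $x_i$ which occur in $v$. Hence $\{v\in V\mid vV=Vv\}=\bigcup_aV_a$, and every graded automorphism preserves this set.\bb

\nt Let $\Lambda=\Z^s$, with basis $\omega_1,\dots,\omega_s$ permuted by $W$. Grade $S_\bq(V)$ by placing $V_a$ in degree $\omega_a$. Elements of degrees $\alpha$ and $\beta$ satisfy $fg=q(\alpha,\beta)gf$, where $q$ is the bicharacter with $q(\omega_a,\omega_b)=q_{ab}$. The linear maps which are scalar on each $V_a$ form the torus $\mathrm{Hom}(\Lambda,\Cc^\times)$. Let $D$ be the intersection of $W$ with this torus, and let $\Lambda_0\subseteq\Lambda$ be the annihilator of $D$. Then $D$ is normal in $W$, and its character group is $\Lambda/\Lambda_0$.

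\begin{lemma}\label{lem:isotropic}
If $S_\bq(V)^W$ is commutative, then $q(\alpha,\beta)=1$ for all $\alpha,\beta\in\Lambda_0$.
\end{lemma}
\begin{proof}
Let $W_0\subseteq W$ be the subgroup which preserves every $V_a$. As a graded $W_0$-module, $S_\bq(V)=S(V_1)\otimes\dots\otimes S(V_s)\cong S(V)$. Let $M\subseteq\Lambda_0$ be the monoid of degrees of non-zero homogeneous $W_0$-invariants. It contains each $|W_0|\omega_a$, the degree of $\prod_{w\in W_0}w(x)$ for $0\ne x\in V_a$.\bb

\nt An element of $\mathrm{Hom}(\Lambda,\Cc^\times)$ which is trivial on $M$ fixes $S(V)^{W_0}$ pointwise. By Galois theory it lies in $W_0$, hence in $D$. So $M$ generates $\Lambda_0$ as a group. Adding a large multiple of $|W_0|(s,s-1,\dots,1)$ makes any element of $M$ strictly decreasing. Therefore the strictly decreasing elements of $M$ already generate $\Lambda_0$.\bb

\nt Let $\alpha,\beta\in M$ be strictly decreasing, and choose non-zero $W_0$-invariants $f,g$ of these degrees. In the lexicographic order, $w\alpha<\alpha$ for all $w\in W\setminus W_0$. So the $W$-invariant $\sum_{w\in W/W_0}w(f)$ has leading component $f$, and similarly for $g$. These two $W$-invariants commute, hence $fg=gf$. As $S_\bq(V)$ is a domain, $q(\alpha,\beta)=1$.
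\end{proof}

\subsection{Construction of the rational Cherednik algebra.}\label{sec:construct}
Assume (c). We find new generators of $\uH$, first the polynomial variables and then the group. Functions $f\colon\Lambda/\Lambda_0\to\Cc^\times$ give the units $\ff f$ of $\Cc D$. Equation \eqref{eq:shift} holds for $V_a$ with $\alpha=\omega_a$, and for $V_a^*$ with $\alpha=-\omega_a$. Also $w\ff fw^{-1}=\ff{f\circ w^{-1}}$.\bb

\nt\emph{Commuting variables.} Let $\F$ be the bicharacter with $\F(\omega_a,\omega_b)=q_{ab}$ for $a>b$ and $\F(\omega_a,\omega_b)=1$ otherwise. Then $\F(\alpha,\beta)/\F(\beta,\alpha)=q(\alpha,\beta)$. By Lemma~\ref{lem:isotropic}, the algebra $(\Cc\Lambda_0)_\F$ is commutative. Since $\Lambda_0$ is free abelian, $\F$ is a coboundary on $\Lambda_0$. Take $\tau$ as in Lemma~\ref{lem:periodic}, and put $u_a=\tau(\omega_a,\,\cdot\,)^{-1}$, a function on $\Lambda/\Lambda_0$. We have
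$$
\tau(\omega_a,\beta+\omega_b)\tau(\omega_b,\beta)=\tau(\omega_a,\omega_b)\tau(\omega_a+\omega_b,\beta),\qquad\tau(\omega_a,\omega_b)=q_{ab}\tau(\omega_b,\omega_a),
$$
and therefore
\begin{equation}\label{eq:flat}
q_{ab}\,u_a(\beta+\omega_b)\,u_b(\beta)=u_b(\beta+\omega_a)\,u_a(\beta).
\end{equation}
Define linear maps $X\colon V\to\uH$ and $Y\colon V^*\to\uH$ by
$$
X(x)=x\,\ff{u_a}\quad(x\in V_a),\qquad Y(y)=\ff{u_a}^{-1}y\quad(y\in V_a^*).
$$
By \eqref{eq:shift} and \eqref{eq:flat}, the elements of $X(V)$ commute with each other, and so do those of $Y(V^*)$. For $x\in V_a$ and $y\in V_b^*$, equation \eqref{eq:flat} at $\beta-\omega_b$ gives
\begin{equation}\label{eq:comm}
[Y(y),X(x)]=(yx-q_{ab}xy)\,\Big\langle\beta\mapsto\frac{u_a(\beta)}{u_b(\beta+\omega_a-\omega_b)}\Big\rangle\in\Cc W.
\end{equation}

\nt\emph{The group.} The units $\ff fw$ with $w\in W$ and $f(0)=1$ form a group. Its elements $\ff f$ form a normal subgroup $N\supseteq D$, with quotient $W/D$. Let $G$ be the subgroup of those $g=\ff fw$ for which there is $\bar g\in\GL(V)$ with
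$$
gX(x)g^{-1}=X(\bar gx),\qquad gY(y)g^{-1}=Y(\bar gy)\qquad\text{for all }x\in V,\ y\in V^*.
$$

\begin{lemma}
$G$ is a basis of $\Cc W$, and the homomorphism $g\mapsto\bar g$ is injective.
\end{lemma}
\begin{proof}
Clearly $D\subseteq G$. If $\ff f\in G$, then by \eqref{eq:shift} each function $f(\omega_a+\,\cdot\,)/f$ is constant. So $f$ is a character of $\Lambda/\Lambda_0$, that is, $\ff f\in D$. Hence $G\cap N=D$.\bb

\nt Next we show that $G\to W/D$ is surjective. Fix $w\in W$. The functions $u'_{w(a)}=u_a\circ w^{-1}$ also satisfy \eqref{eq:flat}, so the ratios $r_a=u_a/u'_a$ satisfy $r_a(\beta+\omega_b)r_b(\beta)=r_b(\beta+\omega_a)r_a(\beta)$. This is the condition for the recursion
$$
F(0)=1,\qquad F(\beta+\omega_a)=r_a(\beta)F(\beta)
$$
to have a solution $F\colon\Lambda\to\Cc^\times$, which is then unique. The $r_a$ are $\Lambda_0$-periodic, so uniqueness gives $F(\beta+\nu)=F(\beta)F(\nu)$ for $\nu\in\Lambda_0$. Extend the character $F|_{\Lambda_0}$ to a character $\chi$ of $\Lambda$. Then $f=F/\chi$ is a function on $\Lambda/\Lambda_0$ with $f(0)=1$ and
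$$
u'_b\cdot f(\omega_b+\,\cdot\,)/f=\chi(\omega_b)^{-1}u_b\qquad\text{for all }b.
$$
Put $g=\ff fw$. For $x\in V_a$, $y\in V_a^*$ and $b=w(a)$ we find
$$
gX(x)g^{-1}=\chi(\omega_b)^{-1}X(wx),\qquad gY(y)g^{-1}=\chi(\omega_b)Y(wy).
$$
So $g\in G$, with $\bar g=\chi^{-1}w$.\bb

\nt It follows that $|G|=|W|$. The span of $G$ contains $\Cc D\ff fw=\Cc Dw$ for each $w$, so $G$ is a basis of $\Cc W$. Finally, let $g=\ff fw\in G$ have $\bar g=1$. For $x\in V_a$ we have $X(x)=gX(x)g^{-1}\in w(x)\,\Cc D$, so $w(x)$ is proportional to $x$. Thus $w\in D$, whence $g\in G\cap N=D$ and $g=\bar g=1$.
\end{proof}

\nt An ordered monomial in the $X(x_i)$ is the same monomial in the $x_i$ times a unit of $\Cc D$, and similarly for the $Y(y_i)$. So multiplication gives a bijection $S(X(V))\otimes\Cc G\otimes S(Y(V^*))\to\uH$, and the triangular subalgebras correspond as claimed. By \eqref{eq:comm}, this exhibits $\uH$ as a rational Cherednik algebra of $G$, which proves (a).\bb

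\nt Each element of $G$ has augmentation $1$ in $\Cc W$, because $f(0)=1$. Hence $G$ and $W$ have the same averaging idempotent $e$, and $S(V)^G\cong e(S_\bq(V)\rtimes W)e\cong S_\bq(V)^W$.

\subsection{The converse.}\label{sec:converse}
Suppose that $\uH$ is Morita equivalent to a rational Cherednik algebra $H'$, of a finite group $G'\subset\GL(V')$. Filter both algebras as in Section~\ref{sec:neg}. The ring $\gr H'=S(V'\oplus V'^*)\rtimes G'$ is prime and Noetherian, hence so is $H'$. Its Goldie quotient ring is a matrix algebra over a division $\Cc$-algebra $\Delta$.\bb

\nt We use the standard fact that a non-zero corner $\varepsilon M_l(H')\varepsilon$, with $\varepsilon$ idempotent, is again prime Noetherian, with quotient ring a matrix algebra over the same $\Delta$ (see \cite{Sm}). This applies to $\uH$, whose quotient ring is therefore $M_h(\Delta)$ for some $h$. It also applies to $e\uH e$ and $e'H'e'$, where $e,e'$ are the averaging idempotents. These two algebras are domains, since their associated graded rings are rings of invariants in skew polynomial rings. So both have quotient ring $\Delta$.\bb

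\nt The filtration degree on $e'H'e'$ extends to a function $\deg\colon\Delta\to\Z\cup\{-\infty\}$ such that $-\deg$ is a valuation, trivial on $\Cc^\times$. Put
$$
U=\{u\in\Delta\mid\deg(u-1)<0\}.
$$
This is a normal subgroup of $\Delta^\times$, and $U\cap\Cc^\times=\{1\}$. As $\gr(e'H'e')$ is commutative, $aba^{-1}b^{-1}=1+(ab-ba)a^{-1}b^{-1}$ lies in $U$ for all non-zero $a,b\in e'H'e'$. Such elements generate $\Delta^\times$, so $\Delta^\times/U$ is abelian.\bb

\nt We first show that every $q_{ij}$ is a root of unity. The $x_i$ are not zero divisors in $\gr\uH$, so they are not zero divisors in $\uH$, and they become invertible in $M_h(\Delta)$. The Dieudonn\'e determinant gives a homomorphism $\GL_h(\Delta)\to\Delta^\times/U$ which sends a scalar $z$ to $z^h$. Applying it to $x_ix_jx_i^{-1}x_j^{-1}=q_{ij}$ yields $q_{ij}^h\in U$, that is, $q_{ij}^h=1$.\bb

\nt Consequently $S_\bq(V)$ is finite over its centre, and the domain $S_\bq(V)^W$ satisfies a polynomial identity. The map $f\mapsto fe$ embeds it in $e\uH e\subset\Delta$. By Posner's theorem \cite[13.6.5]{MR}, its central localisation is a division ring $E\subseteq\Delta$ of finite dimension $d^2$ over its centre.\bb

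\nt The last step is a familiar one in valuation theory, compare \cite{Wa}. By Wedderburn's factorisation theorem \cite[Theorem 16.9]{La}, the minimal polynomial of $a\in E^\times$ over the centre splits into linear factors whose roots are conjugates of $a$. Hence the reduced trace $\mathrm{Trd}(a)$ is a sum of $d$ conjugates of $a$. Each conjugate lies in $aU$, because $\Delta^\times/U$ is abelian. Since $d\ne0$ in $\Cc$, the sum lies in $d\,aU$, so $\mathrm{Trd}(a)\ne0$. But the reduced trace vanishes on all commutators $ab-ba$. Therefore $E$ is commutative, which proves (c) and completes the proof of Theorem~\ref{thm:all}.\qed

\subsection{Braided products.}
By the main structure theorem of \cite{BB09}, a braided Cherednik algebra whose group is minimal is a braided product of rational Cherednik algebras of irreducible reflection groups and negative braided Cherednik algebras. Here $W=\prod_aW_a$, and variables $x$, $x'$ from the factors $a<b$ satisfy $xx'=r_{ab}x'x$, for arbitrary $r_{ab}\in\Cc^\times$. Let $z_a$ be the greatest common divisor of the degrees of the basic invariants of $W_a$.

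\begin{cor}
A braided product is isomorphic to a rational Cherednik algebra if and only if $r_{ab}^{z_az_b}=1$ for all $a<b$.
\end{cor}
\begin{proof}
As a vector space, $S_\bq(V)^W$ is the tensor product of the invariant rings of the factors. Each of these is commutative; for negative factors see \cite[Theorem 2.6]{BB14}. Invariants of degrees $d,d'$ from the factors $a<b$ commute up to the scalar $r_{ab}^{dd'}$. The products $dd'$ generate $z_az_b\Z$, so Theorem~\ref{thm:all} gives the result.
\end{proof}

\nt For example, a braided Cherednik algebra of the group of sign changes on the quantum plane $x_1x_2=qx_2x_1$ is a rational Cherednik algebra precisely when $q^4=1$.

\end{document}
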